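# A fourth-moment proof of convergence for a class of measure-valued Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Favaro, Guglielmi and Walker (*Bernoulli* **18** (2012) 1002–1030) attached to every exchangeable sequence a recursively defined sequence of random probability measures. They proved that its weights are uniform on the simplex and that it converges weakly, almost surely, to a limit whose law is the de Finetti measure. We prove this theorem in full generality from a one-line fourth-moment inequality. The proof uses no auxiliary exponential variables, no law of large numbers and no convergence theorem for random measures. The same inequality gives $L^1$ convergence of the associated mixture densities for an arbitrary kernel.

*Keywords:* Bayesian bootstrap; Dirichlet process; exchangeable sequences; measure-valued Markov chains; mixture modeling; random probability measures

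## 1. Introduction

Several random probability measures (r.p.m.s) used in Bayesian nonparametrics are obtained by repeatedly moving a random fraction of the total mass to a random point. Feigin and Tweedie [11] showed that, for independent and identically distributed (i.i.d.) points and suitable i.i.d. Beta fractions, the resulting Markov chain has the law of a Dirichlet process as its only invariant measure. Favaro, Guglielmi and Walker [9] studied a version in which the points are exchangeable and the fractions shrink with time.

To describe it, let $\mathbb X$ be a Polish space and let $\mathcal P_{\mathbb X}$ be the set of its Borel probability measures, with the topology of weak convergence $\Rightarrow$. We write $p(g)$ for $\int g\,\mathrm dp$. Let $Z=\{Z_n,n\ge1\}$ be an exchangeable sequence of $\mathbb X$-valued random variables (r.v.s) with de Finetti measure $\mu$, that is,

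$$
\mathbb P(Z\in C)=\int_{\mathcal P_{\mathbb X}}p^{\infty}(C)\,\mu(\mathrm dp) \tag{1}
$$

for every Borel set $C\subseteq\mathbb X^\infty$. Let $W=\{W_n,n\ge1\}$ be independent r.v.s, independent of $Z$, with $W_1=1$ and $W_n\sim\mathrm{Beta}(1,n-1)$ for $n\ge2$. The chain of [9] is

$$
Q_1=\delta_{Z_1},\qquad Q_n=W_n\delta_{Z_n}+(1-W_n)Q_{n-1},\quad n\ge2. \tag{2}
$$

The main result of [9], Theorem 1 there, identifies the weights of $Q_n$ and its almost sure limit. Its proof replaces the weights by normalized exponential r.v.s $\lambda_i/(\lambda_1+\dots+\lambda_n)$, so that $Q_n(g)$ becomes a ratio. The denominator is handled by the strong law of large numbers. The numerator is handled by computing the directing measure of $\{\lambda_ig(Z_i)\}$ and applying the strong law for exchangeable sequences. A theorem of Berti, Pratelli and Rigo [4] then gives weak convergence.

Our aim is to show that these steps can be dispensed with. When $Z$ is i.i.d. with law $p$, the error $Q_n(g)-p(g)$ is a weighted sum of independent centered terms, and every weight has the law of $W_n$. Its fourth moment is therefore of order $n^{-2}$, which is summable. Formula (1) then gives the general case.

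The tools are classical. Summing fourth moments is Cantelli's method [7], and the reduction of almost sure weak convergence to countably many tests goes back to Varadarajan [17]. For fixed $n$, $Q_n$ is Rubin's Bayesian bootstrap [15]. Its large-sample theory was developed by Lo [14] and by Hjort [13], who uses fourth-order Dirichlet moments to prove tightness. Unconditional laws of large numbers for the bootstrap are given in [2, 3], and the idea of holding the weights fixed, rather than the data, is used for the central limit theorem in [1]. The closest calculation we know is that of Feng [12, Section 2], who obtains convergence in probability for i.i.d. points in $[0,1]$ from the second moment of the same weighted sum.

Section 2 contains the complete proof of the main theorem and an application to mixtures. Section 3 treats the invariant measure of the generalized Feigin–Tweedie chain, and Section 4 concludes. Nothing after the proof of Theorem 1 is needed for that theorem.

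## 2. Convergence of the chain and mixture densities

We use two standard facts about weak convergence [5, Theorems 2.1 and 6.8]. First, $p_n\Rightarrow p$ if and only if $\liminf_n p_n(G)\ge p(G)$ for all open $G$. Second, $\mathcal P_{\mathbb X}$ is a Polish space.

**Theorem 1** ([9], Theorem 1)**.** *The sequence (2) has the following properties.*

*(i) For every $n\ge1$,*

$$
Q_n=\sum_{i=1}^n q_i^{(n)}\delta_{Z_i}, \tag{3}
$$

*where the weights sum to one, $q^{(n)}=(q_1^{(n)},\dots,q_n^{(n)})$ is Dirichlet with parameter $(1,\dots,1)$, and $\{q^{(n)},n\ge1\}$ is independent of $Z$.*

*(ii) On the same probability space there is a r.p.m. $Q$ with law $\mu$ such that $Q_n\Rightarrow Q$ almost surely.*

**Proof.** (i) By (2), formula (3) holds with

$$
q^{(1)}=1,\qquad q^{(n)}=\bigl((1-W_n)\,q^{(n-1)},\,W_n\bigr).
$$

These vectors are functions of $W$, so they are jointly independent of $Z$. The Dirichlet law with parameter $(1,\dots,1)$ is the uniform law on $S_n=\{x\in[0,1]^n:\sum_i x_i=1\}$. For $n\ge2$, the section of $S_n$ at $x_n=w$ is $(1-w)S_{n-1}$, whose volume is proportional to $(1-w)^{n-2}$, and hence to the density of $W_n$. A uniform point of $S_n$ is thus obtained by taking $W_n$ as the last coordinate and multiplying an independent uniform point of $S_{n-1}$ by $1-W_n$. This is the recursion above, and (i) follows by induction.

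(ii) Suppose first that the $Z_i$ are i.i.d. with law $p$. Fix a measurable $g:\mathbb X\to[0,1]$, and put $\xi_i=g(Z_i)-p(g)$ and $q_i=q_i^{(n)}$. Then $Q_n(g)-p(g)=\sum_i q_i\xi_i$, where the $\xi_i$ are independent, centered, bounded by $1$ in absolute value, and independent of the weights.

Expand the fourth power of this sum. A term has mean zero unless its four indices split into two equal pairs, and there are three ways to pair four positions. Hence

$$
\mathbb E\bigl[(Q_n(g)-p(g))^4\bigr]\le3\sum_{i,j=1}^n\mathbb E[q_i^2q_j^2]\le3n^2\,\mathbb E[W_n^4]\le\frac{72}{n^2}. \tag{4}
$$

The second inequality holds because $2q_i^2q_j^2\le q_i^4+q_j^4$ and, by symmetry of $S_n$, each $q_i$ has the law of $q_n=W_n$. The third uses the Beta moment $\mathbb E[W_n^4]=24/\{n(n+1)(n+2)(n+3)\}$. By (4), the series $\sum_n(Q_n(g)-p(g))^4$ has finite mean, so

$$
Q_n(g)\to p(g)\qquad\text{a.s.} \tag{5}
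$$

Let $\mathcal U$ be the family of finite unions of sets from a countable base of $\mathbb X$. It is countable, so by (5), outside a single null set, $Q_n(U)\to p(U)$ for all $U\in\mathcal U$. Every open $G$ is an increasing union of sets $U_k\in\mathcal U$, whence $\liminf_nQ_n(G)\ge\sup_kp(U_k)=p(G)$. Thus $Q_n\Rightarrow p$ a.s.

In general, (1) and the independence of $W$ and $Z$ say that the law of $(W,Z)$ is the $\mu$-mixture of the laws just considered. Since $\mathcal P_{\mathbb X}$ is Polish, the event that $Q_n$ converges, and the limit on that event, are measurable in $(W,Z)$. Therefore, for every Borel $B\subseteq\mathcal P_{\mathbb X}$,

$$
\mathbb P(Q_n\text{ converges and its limit is in }B)=\int\mathbf 1_B(p)\,\mu(\mathrm dp)=\mu(B). \tag{6}
$$

So the limit $Q$ exists almost surely and has law $\mu$. $\square$

**Remark 1.** Adding the event $\{Z\in C\}$ in (6) gives $\mathbb P(Q\in B,Z\in C)=\int_Bp^\infty(C)\,\mu(\mathrm dp)$. Hence, as in [9], the $Z_i$ are conditionally i.i.d. with law $Q$, given $Q$.

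**Remark 2.** The proof in [9] can be shortened by conditioning on the directing measure at the outset. Even then it needs the strong law of large numbers. It also needs the exponential representation *jointly in $n$*, since equality in law for each $n$ does not preserve almost sure convergence. The joint representation is true, but it rests on the further fact that the ratios $\lambda_n/(\lambda_1+\dots+\lambda_n)$ are mutually independent. Inequality (4) replaces both ingredients and involves one $n$ at a time. In particular, it proves (ii) for any sequence of uniform weight vectors independent of $Z$, however these vectors depend on one another.

We now turn to mixtures. Let $\nu$ be a $\sigma$-finite measure on a measurable space $\mathbb Y$. Let $k:\mathbb Y\times\mathbb X\to[0,\infty)$ be jointly measurable, with $\int k(y,x)\,\nu(\mathrm dy)=1$ for all $x$, and set

$$
f_n(y)=\int k(y,x)\,Q_n(\mathrm dx),\qquad f(y)=\int k(y,x)\,Q(\mathrm dx).
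$$

Theorem 2 of [9] proves the next statement when $k(y,\cdot)$ is continuous and bounded by a $\nu$-integrable function of $y$. Because (5) holds for measurable $g$, both assumptions can be dropped. The final Fubini–Scheffé step is the one used in [9], where it is credited to Berti and Rigo.

**Theorem 2.** *For every such kernel, $\int|f_n-f|\,\mathrm d\nu\to0$ almost surely.*

**Proof.** As in (6), it suffices to treat i.i.d. $Z_i$ with law $p$, in which case $Q=p$ a.s. Fix $y$, apply (5) to $g=\min\{k(y,\cdot),M\}/M$, and let the integer $M$ tend to infinity. This gives $\liminf_nf_n(y)\ge f(y)$ a.s. By Fubini's theorem, almost surely $(f-f_n)^+\to0$ $\nu$-almost everywhere. Since $f_n$ and $f$ are probability densities and $(f-f_n)^+\le f$, dominated convergence gives

$$
\int|f_n-f|\,\mathrm d\nu=2\int(f-f_n)^+\,\mathrm d\nu\to0.\qquad\square
$$

## 3. The generalized Feigin–Tweedie Markov chain

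Let $\alpha$ be a finite measure on $\mathbb X$ of mass $a>0$, and let $\Pi$ be the law of the Dirichlet process with parameter $\alpha$. Under $\Pi$, the masses of a measurable partition $B_1,\dots,B_k$ are Dirichlet with parameter $(\alpha(B_1),\dots,\alpha(B_k))$, where a zero parameter means a zero coordinate. Take $\mu=\Pi$ in (1), so that $Z$ is the Pólya sequence of [6].

Fix $n\ge1$. Let $R_1,R_2,\dots$ be copies of $Q_n$, let $\theta_1,\theta_2,\dots$ be $\mathrm{Beta}(n,a)$, and let $P_0$ be an initial state, all independent. The second chain studied in [9] is

$$
P_m=\theta_mR_m+(1-\theta_m)P_{m-1},\qquad m\ge1. \tag{7}
$$

**Theorem 3** ([9], Theorem 3)**.** *The law $\Pi$ is the unique invariant probability measure of (7).*

The proof in [9] establishes the Feller property, irreducibility and aperiodicity for linear functionals of the chain. Appendix A.2 shows that these steps can be omitted. The argument given there is not new: invariance is the distributional equation of [10], and uniqueness is the contraction argument of [16, Lemma 3.3]. See also [9, Appendix A.2].

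## 4. Concluding remarks

Apart from their independence of $Z$, the proof of Theorem 1(ii) uses only one property of the probability vectors $q^{(n)}$:

$$
\sum_{n\ge1}\mathbb E\Biggl[\Biggl(\sum_{i=1}^n\bigl(q_i^{(n)}\bigr)^2\Biggr)^2\Biggr]<\infty.
$$

The conclusions of Theorems 1(ii) and 2 therefore hold for all random weights with this property. For the uniform Dirichlet weights, an exact negative moment also gives an exponential bound at every $n$, which we record in Appendix A.1. The results of [9] on Harris and geometric ergodicity of functionals of (7) are separate from the main theorem and are not reconsidered here.

## Appendix

### A.1. An exponential bound

Identity (8) below is a finite-dimensional form of the Markov–Krein identity of Cifarelli and Regazzini [8]. The exponent $-\log(1-\varepsilon^2)$ appears in the large deviation analysis of [12, Section 3].

**Proposition.** *For every Borel set $A$, every $n\ge1$ and $0<\varepsilon<1$,*

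$$
\mathbb P\bigl(|Q_n(A)-Q(A)|\ge\varepsilon\bigr)\le2(1-\varepsilon^2)^n.
$$

**Proof.** Again we may take the $Z_i$ i.i.d. with law $p$. For $u,v>0$ and $n\ge2$, the substitution $t=(1-w)v/\{wu+(1-w)v\}$ gives

$$
\int_0^1\frac{(n-1)(1-w)^{n-2}}{\{wu+(1-w)v\}^n}\,\mathrm dw=\frac1{uv^{n-1}}\int_0^1(n-1)t^{n-2}\,\mathrm dt=\frac1{uv^{n-1}}.
$$

Let $h=1+\varepsilon$ on $A$ and $h=1-\varepsilon$ elsewhere. By (2) and induction,

$$
\mathbb E[Q_n(h)^{-n}]=p(1/h)^n. \tag{8}
$$

With $s=\varepsilon(2p(A)-1)$, we have $p(1/h)=(1-s)/(1-\varepsilon^2)$. On the event $\{Q_n(A)\le p(A)-\varepsilon\}$ we have $0<Q_n(h)\le1+s-2\varepsilon^2$. If this event is nonempty, Markov's inequality bounds its probability by

$$
\left(\frac{(1+s-2\varepsilon^2)(1-s)}{1-\varepsilon^2}\right)^n\le(1-\varepsilon^2)^n,
$$

since the two factors in the numerator sum to $2(1-\varepsilon^2)$. The same bound for the complement of $A$ completes the proof. $\square$

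### A.2. Proof of Theorem 3

Let $P_0\sim\Pi$. Fix a measurable partition $B_1,\dots,B_k$ and put $b=(\alpha(B_j))_j$. Let $N$ be the vector of cell counts of the $n$ points defining $R_1$. By Theorem 1(i), given $N=r$, the vector $(R_1(B_j))_j$ is Dirichlet with parameter $r$.

Take independent vectors $\gamma,\gamma'$ with independent unit-scale Gamma coordinates of shapes $r$ and $b$, and call their sums $T,T'$. Then $\gamma/T$, $\gamma'/T'$ and $T/(T+T')$ are independent, with laws $\mathrm{Dirichlet}(r)$, $\mathrm{Dirichlet}(b)$ and $\mathrm{Beta}(n,a)$. Hence, given $N=r$, the vector $(P_1(B_j))_j$ has the law of $(\gamma+\gamma')/(T+T')$, which is $\mathrm{Dirichlet}(b+r)$.

By (1), $N$ is multinomial with a $\mathrm{Dirichlet}(b)$ prior on its cell probabilities, and $\mathrm{Dirichlet}(b+r)$ is the posterior given $N=r$. Averaging the posterior over $N$ returns the prior. Thus $P_1\sim\Pi$.

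If $\Pi'$ is also invariant, run (7) from $P_0\sim\Pi$ and from $P_0'\sim\Pi'$ with the same $\theta_m$ and $R_m$. Then $P_m-P_m'=(P_0-P_0')\prod_{j\le m}(1-\theta_j)$, so for every Borel set $A$,

$$
\mathbb E|P_m(A)-P_m'(A)|\le\Bigl(\frac a{a+n}\Bigr)^m\to0.
$$

Since $P_m\sim\Pi$ and $P_m'\sim\Pi'$ for all $m$, the two laws have the same finite-dimensional distributions, and so $\Pi'=\Pi$. $\square$
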